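\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}

\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\om}{\omega}
\newcommand*{\te}{\theta}
\newcommand*{\ze}{\zeta}
\newcommand*{\la}{\lambda}
\newcommand*{\de}{\delta}
\newcommand*{\ve}{\varepsilon}
\newcommand*{\vp}{\varphi}
\newcommand*{\e}[1]{\mathrm e^{#1}}
\newcommand*{\di}{\,\mathrm d}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\one}{\mathbf 1}

\begin{document}
\title{Existence and uniqueness of microscopic shocks\\ in bricklayers' models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal\'azs found a shock of product form, stationary as seen from a second class particle, in the bricklayers' model with exponential rates when the slope drops by exactly one. We consider all non-constant monotone rates of at most exponential growth, and all pairs of distinct slopes. We prove that a stationary shock measure exists if and only if the slopes satisfy the strict Oleinik entropy condition. It is then unique, and it is the Ces\`aro limit of the process started from a product step profile. The flux need not be convex, and the shock may move with a characteristic speed. In particular, for convex rates there is exactly one microscopic shock for every downward jump of the slope.
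\end{abstract}

\noindent{\bf Key-words:} second class particle; shock solution; bricklayers' process; Oleinik condition.

\section*{Introduction}

On the Euler scale the slope of a growing interface is governed by a conservation law
\[
\frac{\partial u}{\partial t}+\frac{\partial J(u)}{\partial x}=0 .
\]
A step from $u_-$ on the left to $u_+$ on the right is a weak solution if it moves with the Rankine--Hugoniot speed
\begin{equation}
s=\frac{J(u_+)-J(u_-)}{u_+-u_-}.\label{eq:rh}
\end{equation}
Let $\bar J(u)=J(u_-)+s(u-u_-)$ be the chord of $J$. Viscosity resolves the step into a single traveling wave precisely under the \emph{strict Oleinik condition}
\begin{equation}
(u_--u_+)\bigl(\bar J(u)-J(u)\bigr)>0\quad\text{for all $u$ strictly between $u_-$ and $u_+$}.\label{eq:ol}
\end{equation}
The microscopic counterpart of this wave is a distribution with asymptotic slopes $u_\pm$ which is stationary as seen from a defect tracer, or second class particle.

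Such distributions are known for all shocks of the asymmetric simple exclusion process \cite{fks,dls}, and there is an analogue for the stochastic Burgers equation \cite{dr}. Blocking measures, which connect the densities $0$ and $1$, exist for finite range exclusion \cite{bm}. In more general attractive systems the second class particle is known to follow the shock on the macroscopic scale \cite{rez}. For bricklayers' models, Bal\'azs \cite{b01} proved that a product of equilibrium marginals is stationary as seen from the tracer exactly when the rates are exponential and the slope drops by one at the tracer. Later work describes shocks of integer size in the exponential model by interacting random walks \cite{b04,bfkr,b26}, and finds similar structures for special zero range rates \cite{bdp}. As far as we know, no stationary shock has been constructed for any other bricklayers' model, nor for a jump of non-integer size in the exponential one.

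In this note we show that \eqref{eq:ol} is necessary and sufficient for the existence of a stationary shock measure, and that this measure is unique (Theorem \ref{tm:main}). The only assumption on the rates beyond those of \cite{b01} is the growth bound under which the dynamics was constructed in \cite{brss}. In place of an explicit formula we use a maximum principle: if the process starts from a product step profile, the conditional fugacity of a site, given the rest of the configuration, stays monotone in space. We combine it with a lower bound on the growth of the bottom of the wall.

\noindent Section \ref{sc:model} defines the models and their Gibbs measures.

\noindent Section \ref{sc:hyd} introduces the flux and a marker for the position of a shock.

\noindent Section \ref{sc:tr} introduces the defect tracer and shock measures, and collects the coupling tools.

\noindent The last section contains the main theorem and its proof.

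\section{The bricklayers' model}\label{sc:model}

\subsection{Infinitesimal generator}

Let $r:\Zb\to(0,\infty)$ be non-decreasing and non-constant, with
\[
r(z)\,r(1-z)=1\quad(z\in\Zb),\qquad r(z)<\e{\beta z}\quad(z>0)
\]
for some $\beta>0$. A wall $h\in\Zb^\Zb$ has slopes $\om_i=h_{i-1}-h_i$, so column $i$ stands between sites $i$ and $i+1$. This column grows by one brick at rate $c_i(\om)=r(\om_i)+r(-\om_{i+1})$. With $e_i$ the $i$-th unit vector, the formal generator is
\[
(L\vp)(\om)=\sum_i c_i(\om)\,[\vp(\om-e_i+e_{i+1})-\vp(\om)].
\]
We write $(\tau_k\om)_i=\om_{k+i}$ for the configuration seen from site $k$.

We use the following construction from \cite[Sections 2.3 and 3.3]{brss}; for bounded $r$ it is classical. Each column has an independent unit Poisson process on $\Rb_+^2$, its \emph{clock}. Column $i$ grows at a point $(t,y)$ of its clock if $y\le c_i(\om(t-))$. This defines a Markov process on
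\[
\widetilde\Omega=\Bigl\{\om:\ \limsup_{n\to\infty}\frac1n\sum_{|i|\le n}|\om_i|<\infty\Bigr\}.
\]
On any bounded space-time set it a.s.\ agrees with the process in which all columns outside a sufficiently large interval are frozen.

\subsection{Translation invariant stationary product measures}

Let $\bar\te=\lim_{z\to\infty}\log r(z)\in(0,\infty]$. For $|\te|<\bar\te$ let $\mu^\te(z)$ be the probability distribution on $\Zb$ proportional to $\e{\te z}/\prod_{y=1}^{|z|}r(y)$. Its products are also denoted by $\mu^\te$. These Gibbs measures are stationary \cite[Theorem 2.8]{brss}, and $\mu^\te(r(\pm\om_i))=\e{\pm\te}$. Under each of them
\[
V(z)=1+|z|+r(|z|+1)
\]
has all moments.

For a law $P$ of configurations define the measure $P^{[i]}$ by
\[
P^{[i]}(G)=P\bigl(r(\om_i)\,G(\om-e_i)\bigr).
\]
The Gibbs measure satisfies $P^{[i]}=\e\te P$. In general, $\mathrm dP^{[i]}/\mathrm dP$ is a conditional fugacity, analogous to the Papangelou intensity of a point process. We write $\|\cdot\|$ for the $\ell^1$ norm.

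\begin{lm}\label{lm:gibbs}
Let $\te,\te',\te''\in(-\bar\te,\bar\te)$.
\begin{itemize}
\item[(a)] If $\e{\te'}P\le P^{[i]}\le\e{\te''}P$, then the law of $\om_i$ lies stochastically between $\mu^{\te'}$ and $\mu^{\te''}$.
\item[(b)] Every law $\rho$ on $\Zb$ satisfies $\|\rho-\mu^\te\|\le C_\te\sum_z|r(z+1)\rho(z+1)-\e\te\rho(z)|$.
\item[(c)] Suppose $P^{[i]}=\la P$ for all $i\in\Zb$, with one function $\la$ taking values in $[\e{\te'},\e{\te''}]$. Then the conditional law of $\om$ given $\la$ is $\mu^{\log\la}$.
\end{itemize}
\end{lm}
\begin{proof}
(a) The likelihood ratios are monotone.

(b) Subtract from $\rho$ the multiple of $\mu^\te$ that agrees with it at $0$. The difference $f$ has $f(0)=0$, and $r(z+1)f(z+1)-\e\te f(z)$ has the same values as for $\rho$. Solve this recursion outwards from $0$. It contracts for large $|z|$, since $r(-\infty)<\e\te<r(\infty)$. This bounds $\|f\|$, and $\|\rho-\mu^\te\|\le2\|f\|$.

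(c) Let $G$ be a bounded cylinder function. For large $j$ we have $P(r(\om_j)G)=P(\la G)$, so by (a), $r(\om_j)\to\la$ weakly in $L^2(P)$. Letting $j\to\infty$ in
\[
P\bigl(r(\om_j)\,r(\om_i)\,G(\om-e_i)\bigr)=P\bigl(r(\om_j)\,\la\,G\bigr)
\]
gives $P(\la(\om)\la(\om+e_i)G)=P(\la^2G)$. So $\la$ does not depend on $\om_i$, and the conditional law of $\om_i$ given the other coordinates is $\mu^{\log\la}$.
\end{proof}

\section{Hydrodynamical limit}\label{sc:hyd}

The mean slope $u(\te)=\mu^\te(\om_0)$ is strictly increasing, and the flux is given by $J(u(\te))=\mu^\te(c_0)=2\cosh\te$. We only need the equilibrium case of the hydrodynamical limit.

\begin{lm}\label{lm:lln}
Start from $\mu^\te$ with $h_0(0)=0$, and let $u=u(\te)$. For any random sites $X_t$ with $\Ev|X_t|=O(t)$ we have $\Ev|h_{X_t}(t)-tJ(u)+uX_t|=o(t)$.
\end{lm}
\begin{proof}
Let $n=\lceil t\rceil$. At any time the average $\frac1n\sum_{x=1}^n(h_x+ux)$ differs from $h_0$ by $O(\sqrt n)$ in $L^2$. Its increment over $[0,t]$ is a martingale of variance $O(1)$ plus the time integral of $\frac1n\sum_{x=1}^nc_x$, which is $tJ(u)+O(\sqrt t)$ in $L^2$. Finally, for $\ve>0$ the variable $\sup_x(|h_x(t)-h_0(t)+ux|-\ve|x|)$ has a finite mean that does not depend on $t$.
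\end{proof}

Fix $\te_-\ne\te_+$ in $(-\bar\te,\bar\te)$, and put $u_\pm=u(\te_\pm)$. Let $\te_i=\te_-$ for $i<0$ and $\te_i=\te_+$ for $i\ge0$. The \emph{step measure} is $\nu=\bigotimes_i\mu^{\te_i}$.

\emph{All proofs and auxiliary statements are written for $\te_->\te_+$.} In the other case, reflect the lattice: $\om_i\mapsto\om_{-i}$. This exchanges $\te_\pm$, and gives the model in which column $i$ loses a brick at rate
\[
c_i^*(\om)=r(-\om_i)+r(\om_{i+1}).
\]
Its flux is $-J$, so \eqref{eq:ol} is preserved. The arguments below apply to it with $c_i^*$ for $c_i$, $-J$ for $J$, and height increments $-1$ for $+1$.

A wall with asymptotic slopes $u_->u_+$ is a valley. For $u\in(u_+,u_-)$ and $\de\in(0,1]$ we measure its bottom by
\[
m(h)=m^{u,\de}(h)=-\frac1\de\log\sum_x\e{-\de(h_x+ux)},\qquad p_x=\e{-\de(h_x+ux-m(h))}.
\]
The probability vector $p$ depends only on $\om$. A \emph{marker} is a random site $Y$ with conditional law $p$, sampled with extra randomness. The wall of $\om+e_i$ is $h+\one_{\{x<i\}}$. Hence
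\begin{gather}
\frac{p_{x+1}}{p_x}=\e{\de(\om_{x+1}-u)},\qquad\e{-\de}\le\frac{p_x(\om+e_i)}{p_x(\om)}\le\e\de,\label{eq:p}\\
m(h\pm\one_A)-m(h)=-\tfrac1\de\log\bigl(1-(1-\e{\mp\de})\,p(A)\bigr)=\pm p(A)\,(1+O(\de)).\label{eq:m}
\end{gather}
We also fix two levels $v<v'$ in $(u_+,u_-)$ and put $M=(m^{v',1}-m^{v,1})/(v'-v)$. Since $p(\{x<i\})$ is strictly increasing in $u$,
\begin{equation}
M(\tau_y\om)=M(\om)-y,\qquad0<M(\om+e_i)-M(\om)\le C_0:=\frac1{v'-v}.\label{eq:M}
\end{equation}

\section{The defect tracer}\label{sc:tr}

\subsection{Coupling the models}

All walls are run with the same clocks. Monotonicity of $r$ has the following standard consequences. The orders $\om\le\om'$ and $h\le h'$ are preserved. The difference $h_i-h_i'$ can decrease only when it is strictly smaller at a neighboring column. Call the units of $\om-\om'$ \emph{discrepancies}. A brick laid on one wall only either moves a discrepancy by one step or annihilates two of opposite signs. The next two lemmas are versions of Liggett's coupling argument \cite{lig}.

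\begin{lm}\label{lm:sort}
Suppose $\Ev V(\om_i(t))\le A$ and $\Ev V(\om'_i(t))\le A$ for all $i,t$. For $n\ge1$ and $\ve>0$ there are $\kappa,c>0$, depending only on $A,n,\ve$, such that
\[
\Pv(B\cap S)\ge c\,(\Pv(B)-\ve)
\]
for every event $B$ determined at time $0$. Here $S$ is the event that columns $-n-1$ and $n$ receive only common bricks up to time $\kappa$, and that at time $\kappa$ all discrepancies in $[-n,n]$ have the same sign.
\end{lm}
\begin{proof}
Choose $b$ large and $\kappa$ small, so that the following event $G$ has probability at least $1-\ve$: the initial slopes in $[-n-2,n+2]$ are bounded by $b$, and none of the columns $-n-3,\dots,n+2$ grows up to time $\kappa$.

Fix $z$ with $r(z+1)>r(z)$. Let $x<y$ in $[-n,n]$ carry opposite discrepancies with none in between, say $\om_x>\om_x'$. Lay common bricks on column $x-1$ or $x$ until $\om_x'=z$. Then $c_x(\om)>c_x(\om')$, and a brick on column $x$ of the first wall moves a discrepancy towards $y$. Repeating this gives a finite list of possible moves, on columns $-n-1,\dots,n$, which realizes $S$.

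Now replace the clocks of columns $-n-2,\dots,n+1$ by independent copies. With probability at least $c$ the new clocks produce exactly this list, if the other columns are frozen. The list does not change the rates of columns $-n-3$ and $n+2$. So on $G$ these two columns still do not grow, and $S$ occurs for the new clocks.
\end{proof}

\begin{lm}\label{lm:coal}
If $\xi(0),\xi'(0)$ are independent with law $\mu^\te$, then $\Ev|\xi_0(t)-\xi_0'(t)|\to0$.
\end{lm}
\begin{proof}
This expectation decreases by twice the mean number of annihilations per column. So the probability of an annihilation in $[-n,n]$ during $[t,t+\kappa]$ tends to $0$. By Lemma \ref{lm:sort}, so does the probability that both signs occur in $[-n,n]$ at time $t$. Hence the limit is at most $\sup_t\Ev|\sum_{|i|\le n}(\xi_i(t)-\xi_i'(t))|/(2n+1)=O(n^{-1/2})$.
\end{proof}

The \emph{open system} on $\Lambda=[-N,N]$ with parameters $\te_\pm$ has the usual rates inside $\Lambda$. Its columns $-N-1$ and $N$ grow at rates $\e{\te_-}+r(-\om_{-N})$ and $r(\om_N)+\e{-\te_+}$. It does not explode, since a highest column grows at a bounded rate. If both parameters equal $\te$, then $\mu^\te$ is stationary for it \cite[Proposition 3.1]{brss}.

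Call a random $\om$ \emph{tempered} with constant $A$ if it can be coupled so that $\eta\le\om\le\xi$, where the laws of $\eta$ and $\xi$ have densities of $L^2$ norm at most $A$ with respect to $\mu^{\te_+}$ and $\mu^{\te_-}$. These laws form a convex, weakly compact set. By attractivity and the Cauchy--Schwarz inequality, each moment of $V(\om_i(t))$ is then bounded uniformly in $i,t,N$, for both the infinite and the open system.

\begin{lm}\label{lm:loc}
Start the infinite and the open system from the same tempered configuration. The probability that they differ in $[-n,n]\times[0,t]$ tends to $0$ as $N\to\infty$, uniformly for a given $A$.
\end{lm}
\begin{proof}
A disagreement of heights must travel from the boundary column by column, and each column must grow in one of the systems when the disagreement reaches it. Cut $[0,t]$ into $\lfloor N/2\rfloor$ intervals of length $\kappa$. For large $N$, reaching $[-n,n]$ requires at least $N/3$ instances of two adjacent columns growing in the same interval. In a given instance, either both clocks have a point below level $\kappa^{-1/3}$, or a column grows while its rate exceeds this level. This has probability $O(\kappa^{4/3})$. There are $O(N^2)$ possible instances, so Markov's inequality gives the bound $O(N\kappa^{4/3})\to0$.
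\end{proof}

\subsection{The speed of the defect tracer}

The processes started from $\om$ and $\om+e_0$ differ by one discrepancy, the \emph{defect tracer}. If its position is $Q(t)$, the second wall is $h(t)+\one_{\{x<Q(t)\}}$. The tracer jumps to the right and to the left with rates
\[
\gamma_+=r(\om_Q+1)-r(\om_Q),\qquad\gamma_-=r(-\om_Q)-r(-\om_Q-1).
\]
For an initial law $\pi$ let $\pi_t$ be the law of $\tau_{Q(t)}\om(t)$. We call $\pi$ \emph{stationary} if $Q$ does not explode and $\pi_t=\pi$ for all $t$. We call $\pi$ a \emph{shock measure} with parameters $\te_\pm$ if
\begin{itemize}
\item[(S1)] $\sup_i\pi(V(\om_i)^k)<\infty$ for every $k$;
\item[(S2)] $\frac1n\sum_{i=1}^n\vp(\tau_{\pm i}\om)\to\mu^{\te_\pm}(\vp)$ holds $\pi$-a.s.\ for every bounded cylinder function $\vp$ and for $\vp=|\om_0|$.
\end{itemize}
The wall then a.s.\ has asymptotic slopes $u_\pm$. The averages in (S2) also converge in $L^2$ for cylinder functions bounded by polynomials in the $V(\om_i)$. The product measure of \cite{b01} is a shock measure.

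Note that a stationary shock measure, conditioned on an invariant set of the process seen from the tracer, is again a stationary shock measure. This lets us carry out the speed computation of \cite{b01} without assuming ergodicity.

\begin{pr}\label{pr:speed}
Under a stationary shock measure, $\Ev|Q(t)|^k\le C_k(1+t)^k$ for every $k$, and a.s.
\[
Q(t)/t\to s,\qquad h_{Q(t)}(t)/t\to J(u_-)-su_-.
\]
\end{pr}
\begin{proof}
The jump rates of $Q$ are stationary and have all moments, which gives the first claim. By stationarity the mean growth rate $g$ of $h_{Q(t)+i}(t)$ does not depend on $i$. For $|i|\ge2$ it equals $\pi(c_i-\gamma_+\om_{i+1}+\gamma_-\om_i)$. Averaging over $i$ on either side gives $g=J(u_\pm)-u_\pm\,\pi(\gamma_+-\gamma_-)$. By \eqref{eq:rh}, $\pi(\gamma_+-\gamma_-)=s$ and $g=J(u_-)-su_-$. The same holds after conditioning on any invariant set, and the ergodic theorem finishes the proof.
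\end{proof}

\subsection{Ladders}

Viewing a shock from a typical discrepancy between two equilibria is an idea of \cite{fks}; see also \cite{dr}. We use the following form of it.

A \emph{ladder} is a random sequence of configurations $(\ze^k)_{k\in\Zb}$, its \emph{rungs}, regarded up to a shift of the index, with these properties: $\ze^{k+1}=\ze^k+e_{X_k}$ for some sites $X_k$; the law is translation invariant; the limits $\eta=\ze^{-\infty}$ and $\xi=\ze^{+\infty}$ have laws $\mu^{\te_+}$ and $\mu^{\te_-}$.

Exactly $\xi_x-\eta_x$ rungs have $X_k=x$. The \emph{Palm measure} is given by $(u_--u_+)^{-1}\Ev\sum_{k:X_k=0}$, the selected rung receiving index $0$. The \emph{Palm law} is the resulting law of $\ze^0$. Other objects, jointly translation invariant with the ladder, may be carried along. We need three facts.
\begin{itemize}
\item[(L1)] Under the Palm measure, the views of the whole system from $X_k$, re-indexed at rung $k$, form a stationary sequence in $k$.
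\item[(L2)] Under the Palm measure, the laws of $\eta$, $\xi$ and the other objects have densities with respect to their original laws whose $L^2$ norms are bounded in terms of $\te_\pm$. In particular all rungs are tempered.
\item[(L3)] A ladder remains a ladder under the dynamics. Its Palm measure at time $t$ is obtained from that at time $0$ by following the tracer $X_0(t)$.
\end{itemize}
(L1) follows from the mass transport principle $\Ev\sum_yF(0,y)=\Ev\sum_yF(y,0)$ for translation covariant $F\ge0$. (L2) holds because $\xi_0-\eta_0\in L^2$. For (L3), attractivity shows that at most $\xi_x(t)-\eta_x(t)$ tracers are at $x$ at time $t$. By mass transport, the mean jump rate of $X_0$ before a possible explosion is therefore at most $C\,\Ev[(\xi_0-\eta_0)(V(\xi_0)+V(\eta_0))]$, which is bounded in $t$. So no tracer explodes. The mean number of tracers per site then stays $u_--u_+$, so there are exactly $\xi_x(t)-\eta_x(t)$ at $x$. Transporting mass from $X_k(0)$ to $X_k(t)$ gives the last claim.

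For example, take i.i.d.\ pairs $\eta_x\le\xi_x$. Let the rungs be the configurations which, for some $y$, equal $\xi$ to the left of $y$, equal $\eta$ to the right of $y$, and have a value in $[\eta_y,\xi_y)$ at $y$. The Palm law $\hat\nu$ of this ladder is the initial distribution of Bal\'azs and Nagy \cite{bn}. It differs from $\nu$ only in the marginal at $0$, which is proportional to $\mu^{\te_+}(-\infty,z]-\mu^{\te_-}(-\infty,z]>0$. So $\hat\nu$ and $\nu$ are equivalent.

\section{Stationary measures as seen from the defect tracer}

\begin{tm}\label{tm:main}
Let $r$ be as in Section \ref{sc:model}, and let $\te_-\ne\te_+$ lie in $(-\bar\te,\bar\te)$. A stationary shock measure with parameters $\te_\pm$ exists if and only if \eqref{eq:ol} holds. In that case:
\begin{itemize}
\item[(i)] There is exactly one such measure $\pi$.
\item[(ii)] Under $\pi$, the law of $\tau_i\om$ tends to $\mu^{\te_\pm}$ as $i\to\pm\infty$, and $Q(t)/t\to s$ a.s.
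\item[(iii)] For every initial law $\alpha\ll\nu$, the averages $\frac1T\int_0^T\alpha_t\di t$ converge weakly to $\pi$.
\end{itemize}
\end{tm}

If $r$ is convex and non-constant, then $J$ is strictly convex \cite{bs}. For such rates, including the exponential ones, a stationary shock therefore exists exactly when $\te_->\te_+$. If $r$ is bounded, then $J$ is bounded and non-constant on $\Rb$, hence strictly concave on some interval. Such models also have shocks with $\te_-<\te_+$.

\subsection{A maximum principle}

\begin{lm}\label{lm:max}
Let $P$ be the law at time $t$ of the open or the infinite system started from $\nu$. Then for all neighboring sites $i,i+1$,
\[
\e{\te_-}P\ge P^{[i]}\ge P^{[i+1]}\ge\e{\te_+}P.
\]
\end{lm}
\begin{proof}
We use attractivity of the reversed dynamics; see \cite{ac} for a related use. For the open system write $P=f\mu^0$, so that $P^{[i]}(\om)=f(\om+e_i)\mu^0(\om)$.

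Let $\om^*$ be the chain on the sites $|i|\le N+1$ which moves a unit from $i+1$ to $i$ at rate $c_i^*$ for $-N\le i<N$. For $i=-N-1$ the rate is $\e{-\te_-}+r(\om^*_{-N})$, and for $i=N$ it is $r(-\om^*_N)+\e{\te_+}$. The two outer sites start at $0$ and serve only as counters. This chain is the mirror image of an open system, so it does not explode.

Let $\om'\to\om$ be a move of the open system with rate $k$, and let $k^*$ be the rate of the opposite move of $\om^*$. From $\mu^0(z-1)=r(z)\mu^0(z)$ and $r(z)r(1-z)=1$ we find that $\mu^0(\om')k/(\mu^0(\om)k^*)$ equals $1$ in the bulk, $\e{\te_-}$ at the left end, and $\e{-\te_+}$ at the right end. The total jump rates of both chains equal $\sum_{i\in\Lambda}(r(\om_i)+r(-\om_i))$ plus a constant. Reversing each path therefore gives
\[
f(\om)=C(t,N)\,\Ev_\om F,\qquad F=\exp\sum_{|j|\le N+1}\te_j\,\om_j^*(t).
\]
With common clocks, the chain started from $\om+e_i$ is $\om^*(t)+e_{Q_i(t)}$, and $Q_i(t)\le Q_{i+1}(t)$ by the ordering of heights. So $f(\om+e_i)=C(t,N)\,\Ev_\om[\exp(\te_{Q_i(t)})F]$, and the claim follows since $\te_j$ is non-increasing.

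By Lemma \ref{lm:loc} the inequalities pass to the infinite system on cylinder sets that fix $\om_i$ and $\om_{i+1}$, and hence on all sets.
\end{proof}

\subsection{Existence}\label{sc:ex}

Assume \eqref{eq:ol}. Under $\Pv_T$ the process starts from $\nu$ and is observed at a uniform time in $[0,T]$. We write $\om$ and $Q$ for what is observed. By Lemma \ref{lm:max} the law $P$ of $\om$ satisfies $P^{[i]}=\la_iP$, where $\la_i(\om)\in[\e{\te_+},\e{\te_-}]$ is non-increasing in $i$. Put
\[
Z=\sup\{i:\ \la_i>(\e{\te_-}+\e{\te_+})/2\}\in[-\infty,\infty].
\]

\begin{pr}\label{pr:sharp}
Let $Y$ be the marker at level $u\in(u_+,u_-)$, and let $a=(u-u_+)/(u_--u_+)$. Let first $T\to\infty$ and then $\de\to0$. In every limit point of the joint law, $\la_Y$ equals $\e{\te_-}$ with probability $a$ and $\e{\te_+}$ otherwise. Moreover, $\de|Y-Z|\ge A$ has probability at most $C_u/A$.
\end{pr}
\begin{proof}
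\emph{Growth of the bottom.} Couple $\eta\le\om\le\xi$ at time $0$, with $\eta\sim\mu^{\te_+}$ and $\xi\sim\mu^{\te_-}$, all three walls having height $0$ at column $-1$. We can take $\om=\xi$ on $i<0$ and $\om=\eta$ on $i\ge0$. Then $h\ge\max(h^\xi,h^\eta)$ at all times. At time $T$, with $y=\lfloor sT\rfloor$, this gives $m(h)\ge\min(h^\xi_y,h^\eta_y)+uy-\de^{-1}\log\Sigma$, where
\[
\Sigma=\sum_{x\le y}\e{-\de\sum_{x<i\le y}(\xi_i-u)}+\sum_{x>y}\e{-\de\sum_{y<i\le x}(u-\eta_i)}.
\]
For small $\de$ the mean of $\Sigma$ is finite and independent of $T$. Lemma \ref{lm:lln} yields $\Ev\,m(h(T))\ge T\bar J(u)-o(T)$. On the other hand, $m(h(t))$ is a pure jump process, because $\e{-\de m}$ is a convergent sum of monotone step functions. By \eqref{eq:m} its mean increment over $[0,T]$ is $(1+O(\de))\,T\,\Ev_Tc_Y$. Hence
\begin{equation}
\liminf_{T\to\infty}\Ev_Tc_Y\ge\bar J(u)-O(\de).\label{eq:grow}
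\end{equation}

\emph{The view from the marker.} Summing over the values of $Y$ gives, for bounded $G$ and $F$,
\begin{gather}
\Ev_T\bigl[r(\om_{Y+i})\,G(\tau_Y\om-e_i)\bigr]=\Ev_T\Bigl[\la_{Y+i}\,\frac{p_Y(\om+e_{Y+i})}{p_Y(\om)}\,G(\tau_Y\om)\Bigr],\label{eq:gnz}\\
\Ev_TF(Y,\om)=\Ev_T\bigl[F(Y+n,\om)\,\e{\de S_n}\bigr],\qquad S_n=\sum_{i=1}^n(\om_{Y+i}-u).\label{eq:shift}
\end{gather}
By \eqref{eq:p}, \eqref{eq:gnz} and Lemma \ref{lm:gibbs}(a), each $\om_{Y+i}$ lies stochastically between $\mu^{\te_+-\de}$ and $\mu^{\te_-+\de}$. This gives all the uniform integrability needed below.

Take a joint limit point of $\tau_Y\om$, $(\la_{Y+i})_i$ and $W=\de(Y-Z)\in[-\infty,\infty]$. By \eqref{eq:shift}, $\Ev_T(\la_{Y+i}-\la_{Y+i+1})=O(\de)$. So in the limit all the $\la_{Y+i}$ equal one variable $\la$. Let $\e\Theta$ be its conditional mean given the limiting configuration. By \eqref{eq:gnz} and Lemma \ref{lm:gibbs}(c), that configuration has law $\mu^\Theta$ given $\Theta\in[\te_+,\te_-]$.

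Use \eqref{eq:shift} with $F=\psi(\de(Y-Z))$, where $\psi=1$ or $\psi=\tanh(\cdot/A)$. Divide by $n\de$, pass to the limit, and then let $n\to\infty$. We obtain
\begin{equation}
\Ev\bigl[\psi(W)\,(u(\Theta)-u)\bigr]=-\Ev\,\psi'(W).\label{eq:stein}
\end{equation}
With $\psi=1$ this says $\Ev\,u(\Theta)=u$. So \eqref{eq:grow} becomes
\[
\Ev J(u(\Theta))\ge\bar J(u)=\Ev\bar J(u(\Theta)).
\]
By \eqref{eq:ol}, $\Theta\in\{\te_-,\te_+\}$ a.s., and $\Theta=\te_-$ has probability $a$. These values are extreme, so $\la=\e\Theta$. Therefore $W\le0$ when $\Theta=\te_-$, and $W\ge0$ when $\Theta=\te_+$. The second choice of $\psi$ in \eqref{eq:stein} now gives $\Ev[\,|\tanh(W/A)|\,|u(\Theta)-u|\,]\le1/A$.
\end{proof}

\begin{lm}\label{lm:rank}
Start from $\hat\nu$, and let $Y$ be the marker of $\om(t)$ at level $u$. Then $\Pv(Y<Q(t))\to a$ as $\de\to0$, uniformly in $t$.
\end{lm}
\begin{proof}
The function $g(\om)=\Ev_\om[m(h(t))-m(h(0))]$ is translation invariant, and it is a.s.\ finite by the preceding proof. By (L1), $g(\om+e_0)$ and $g(\om)$ have the same law under $\hat\nu$. Their difference is bounded, so it has mean zero. Thus the mean of $m(h(t)+\one_{\{x<Q(t)\}})-m(h(t))$ does not depend on $t$. By \eqref{eq:m} it equals $\Pv(Y<Q(t))+O(\de)$.

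At $t=0$, the law of large numbers shows that $\de\sum\e{-\de(h_x+ux)}$ tends to $1/(u_--u)$ when summed over $x<0$, and to $1/(u-u_+)$ when summed over $x\ge0$. So $\Pv(Y<0)\to a$.
\end{proof}

Let $\pi$ be a weak limit point of $\bar\pi_T=\frac1T\int_0^T\hat\nu_t\di t$. By (L2) and (L3), both $\om$ and $\om+e_0$ are tempered with a fixed constant under $\bar\pi_T$. So limit points exist, have the same property, and satisfy (S1).

\emph{Stationarity.} By Lemma \ref{lm:loc}, the law of the coupled pair in any bounded space-time set converges along the subsequence. The mean number of jumps of the tracer up to time $t$ is at most $Ct$ under $\bar\pi_T$, hence also under $\pi$. So $(\bar\pi_T)_t\to\pi_t$. As $\|(\bar\pi_T)_t-\bar\pi_T\|\le2t/T$, we get $\pi_t=\pi$.

\emph{Asymptotics.} We treat the left side; the right side is symmetric. Let $f=\mathrm d\hat\nu/\mathrm d\nu$, evaluated at the initial configuration. Fix a small $\ve>0$, and let $Y'$ and $Y$ be markers at the levels with $a=1-\ve$ and $a=\ve$. By Proposition \ref{pr:sharp} and Lemma \ref{lm:rank} there are $\de\le\ve$ and $n$ such that, for all large $T$,
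\begin{gather*}
\Pv_T(|Y-Y'|>n)\le\ve,\qquad\Ev_T(\e{\te_-}-\la_{Y'})\le C\ve,\\
\Ev_T[f;\,Y'<Q\le Y]\ge1-3\ve.
\end{gather*}
Along a further subsequence, $(\tau_{Y'}\om,\,Q-Y',\,\la_{Y'},\,f)$ converges in law to some $(\om',D,\la,f)$, with $D\in\Zb\cup\{\pm\infty\}$. Then $\pi$ dominates the measure
\[
\pi^\ve=\Ev[f;\ |D|\le n,\ \tau_D\om'\in\cdot\,],
\]
whose mass tends to $1$ as $\ve\to0$. By \eqref{eq:gnz} and the monotonicity of $\la_i$, the law $P'$ of $\om'$ satisfies
\[
|P'^{[i]}-\e{\te_-}P'|\le\Xi\,P'\quad(i\le0),\qquad\Xi=\Ev[\e{\te_-}-\la\mid\om']+C\de.
\]
Here $\Xi$ is bounded and $\Ev\,\Xi\le C\ve$, so $\Ev[f\Xi]\to0$ with $\ve$.

By Lemma \ref{lm:gibbs}(b), the conditional law of $\om_i'$ given $(\om_j')_{j>i}$ is within $C\,\Ev[\Xi\mid(\om_j')_{j>i}]$ of $\mu^{\te_-}$. This bound tends a.s.\ to $C\Xi$ as $i\to-\infty$. Couple the sites $0,-1,\dots$ successively and optimally with i.i.d.\ variables $\sigma_i$ of law $\mu^{\te_-}$. By the law of large numbers for martingales, $\{i:\sigma_i\ne\om_i'\}$ has upper density at most $C\Xi$. By martingale convergence, $\limsup_{i\to-\infty}\Ev[g;\sigma_i\ne\om_i']\le C\,\Ev[g\Xi]$ for every integrable $g\ge0$; we use this for $g=f\one_{\{D=k\}}$. Since $\sigma$ is i.i.d., for a bounded cylinder function $\vp$ with $\mu^{\te_-}(\vp)=0$ both
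\[
\pi^\ve\Bigl(\limsup_{l\to\infty}\Bigl|\frac1l\sum_{i=1}^l\vp(\tau_{-i}\om)\Bigr|\Bigr)\qquad\text{and}\qquad\limsup_{i\to\infty}|\pi^\ve(\vp\circ\tau_{-i})|
\]
are at most $C_\vp\Ev[f\Xi]$. Letting $\ve\to0$ proves (S2) for bounded $\vp$, and the convergence of $\tau_i\om$ claimed in (ii). The case $\vp=|\om_0|$ follows by truncation, as $\om$ is tempered. Thus \emph{every limit point of $\bar\pi_T$ is a stationary shock measure}, and it satisfies (ii) by Proposition \ref{pr:speed}.

\subsection{Every stationary shock measure comes from a ladder}

In this subsection $\pi$ is any stationary shock measure, and \eqref{eq:ol} is not assumed. We transfer the monotonicity of Lemma \ref{lm:max} to $\pi$ by the entropy method of \cite{gpv,yau}.

Start the process from $\pi$, and fix an integer $K>|s|$. For $T\ge1$ and $t\le T$, (S1), Proposition \ref{pr:speed} and the Cauchy--Schwarz inequality give
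\begin{equation}
\sum_{|x|\le5KT}\Ev V(\om_x(t))^k\le C_k\sum_i\Pv\bigl(|Q(t)|\ge|i|-5KT\bigr)^{1/2}\le C_k'T.\label{eq:mom}
\end{equation}
Let $P_t$ be the law of $\om(t)$ on $\Lambda=[-N,N]$. For $-N\le x<N$ put
\[
D_x(t)=\sum_\om\Bigl(\sqrt{P_t^{[x+1]}(\om)}-\sqrt{P_t^{[x]}(\om)}\Bigr)^2,
\]
and define $D_x^+(t)$ in the same way from the positive part of the difference. Let $b_-$ and $b_+$ be the conditional means of $r(\om_{-N-1}(t))$ and $r(-\om_{N+1}(t))$ given $\om(t)$ on $\Lambda$. Relative entropy is denoted by $H$.

\begin{lm}\label{lm:ent}
For $t_0<T$,
\[
\int_{t_0}^T\sum_xD_x^+\di t\le H(P_{t_0}|\nu)+C\int_{t_0}^T\Ev\bigl[(b_--\e{\te_-})^2+(b_+-\e{-\te_+})^2\bigr]\di t.
\]
The same holds with $D_x$, $\mu^0$ and $0$ in place of $D_x^+$, $\nu$ and $\te_\pm$.
\end{lm}
\begin{proof}
Let $O_t$ be the law of the open system started from $\nu$ at time $t_0$, and let $k'$ denote its rates. Then $P_t$ solves the same forward equation with rates $k$, in which $b_-,b_+$ replace $\e{\te_-},\e{-\te_+}$. The mean total rates are integrable in both equations.

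Let $g=P_t/O_t$, and let $\hat g$ be $g$ truncated to $[1/n,n]$. Let $\Phi(1)=0$ and $\Phi'(g)=\log\hat g$. Then $0\le\Phi(g)\le g\log g-g+1$ and $\Phi(g)-g\Phi'(g)=1-\hat g$. With $\Delta=\log(\hat g(\om')/\hat g(\om))$,
\[
\frac{\mathrm d}{\mathrm dt}\sum_\om O_t\,\Phi(g)=\sum_{\om\to\om'}O_t(\om)\bigl[k\,g(\om)\,\Delta-k'\,\hat g(\om)(\e\Delta-1)\bigr].
\]
Note that $(g-\hat g)(\om)\,\Delta\le0$. So a boundary term is at most
\[
P_t(\om)\bigl[k\Delta-k'(\e\Delta-1)\bigr]\le P_t(\om)\,(k-k')^2/k'.
\]
In a bulk term $k=k'$, and it is at most
\[
-O_t(\om)\,k\,\hat g(\om)(\e\Delta-1-\Delta)\le-O_t(\om)\,k\,\bigl(\sqrt{\hat g(\om')}-\sqrt{\hat g(\om)}\bigr)^2.
\]
Integrate, let $n\to\infty$, and use $c_x\ge r(\om_x)$. This bounds the time integral of
\[
\sum_x\sum_\om O_t^{[x]}(\om)\bigl(\sqrt{g(\om+e_{x+1})}-\sqrt{g(\om+e_x)}\bigr)^2
\]
by the right-hand side of the lemma. Now $P_t^{[x]}(\om)=O_t^{[x]}(\om)g(\om+e_x)$, and $O_t^{[x+1]}\le O_t^{[x]}$ by Lemma \ref{lm:max}. So the last sum is at least $\sum_xD_x^+$. For parameters $0$ we have $O_t^{[x]}=O_t=\mu^0$, and the sum equals $\sum_xD_x$.
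\end{proof}

\begin{pr}\label{pr:ins}
If $B$ is a translation invariant event with $\pi(B)=1$, then $\om+e_0\in B$ for $\pi$-a.e.\ $\om$.
\end{pr}
\begin{proof}
Let $T\to\infty$ through the integers.

\emph{Step 1.} We have $|\log\mu^\te(z)|\le C(1+z^2)$. So by \eqref{eq:mom} and the second form of Lemma \ref{lm:ent}, there is a box $\Lambda_1$ with $N\in[3KT,4KT]$ for which $\int_0^T\sum_xD_x\di t\le CT$. Choose $t_0\le\sqrt T$ with $\sum_xD_x(t_0)\le C\sqrt T$.

\emph{Step 2.} For $x<0$ let $\rho_x$ be the conditional law of $\om_x(t)$ given the coordinates of $\Lambda_1$ to its right. For $x\ge0$ condition on those to its left. We claim that $\Ev\|\rho_x-\mu^{\te_x}\|\to0$ in each of two averages: over $|x|\le2KT$ at time $t_0$, and over $KT<|x|\le2KT$ and $t\in[0,T]$.

Take $x<0$, the other side being symmetric. By Lemma \ref{lm:gibbs}(b) it suffices to bound the norm of the marginal of $P_t^{[x]}-\e{\te_-}P_t$ on the sites $\ge x$. On these sites $P_t^{[x-j]}$ has the same marginal as $r(\om_{x-j})P_t$, for $j\ge1$. So for each $n$ the norm is at most
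\[
\sum_{y=x-n}^{x-1}\|P_t^{[y+1]}-P_t^{[y]}\|+\Ev\Bigl|\frac1n\sum_{j=1}^nr(\om_{x-j}(t))-\e{\te_-}\Bigr|.
\]
Since $\|P_t^{[y+1]}-P_t^{[y]}\|^2\le2D_y\,\Ev[r(\om_y)+r(\om_{y+1})]$, the first term tends to $0$ in both averages. For the second, note that $Q(t_0)=o(T)$ in probability, and that $\sup_{t\le T}|Q(t)|<KT$ with probability tending to $1$. Stationarity, (S2) and \eqref{eq:mom} then show that its averages are $O(n^{-1/2})+o(1)$. This proves the claim.

By truncation and \eqref{eq:mom}, the same averages of $\Ev H(\rho_x|\mu^{\te_x})$ and of $\Ev(\sum_z\rho_x(z)r(\pm z)-\e{\pm\te_x})^2$ tend to $0$. Apply the chain rule for entropy in the order $0,1,\dots,N,-1,\dots,-N$, and Jensen's inequality. We find $N\in[KT,2KT)$ for which the right-hand side in the first form of Lemma \ref{lm:ent} is $o(T)$. For this box there are times $t=t(T)\le T$ with $\sum_xD_x^+(t)\to0$.

\emph{Step 3.} Fix a level $u\in(u_+,u_-)$, let $\de=1$, and define
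\[
\Pi_i(G)=\sum_y\pi^{[y+i]}(p_y\cdot G\circ\tau_y).
\]
Let $G$ be the indicator of a cylinder which fixes the coordinates in $[-n,n]\ni i,i+1$. Let $G_y=p_y^\Lambda\cdot G\circ\tau_y$, where $p^\Lambda$ is $p$ conditioned on $|y|\le N-n$. It depends only on the sites of $\Lambda$. The distance of $Q(t)$ from the complement of $\Lambda$ tends to infinity in probability. So by stationarity, \eqref{eq:p} and bounded convergence, $\sum_yP_t^{[y+j]}(G_y)\to\Pi_j(G)<\infty$ for $j=i,i+1$. By the Cauchy--Schwarz inequality,
\[
\sum_y\bigl(P_t^{[y+i+1]}-P_t^{[y+i]}\bigr)(G_y)\le C_G\Bigl(\sum_xD_x^+(t)\Bigr)^{1/2}\to0.
\]
Hence $\Pi_{i+1}\le\Pi_i$.

Let $\tilde\pi$ be the law of $\tau_Y\om$ under $\pi$. By \eqref{eq:p}, $\Pi_i$ and $\tilde\pi^{[i]}$ agree up to a factor between $\e{-1}$ and $\mathrm e$. So $\tilde\pi^{[i]}(G)\ge\e{-2}\tilde\pi(r(\om_j)G)$ for every cylinder function $G\ge0$ and all large $j$. Average over $j$, and use (S2) and Fatou's lemma, to get $\tilde\pi^{[i]}\ge\e{\te_+-2}\tilde\pi$. Since $\tilde\pi(B)=1$, the set $\{\om+e_i\notin B\}$ is null for $\tilde\pi^{[i]}$, hence for $\tilde\pi$. The union of these sets over $i$ is translation invariant, so it is null for $\pi$ as well.
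\end{proof}

\begin{pr}\label{pr:lad}
The measure $\pi$ is the Palm law of a ladder.
\end{pr}
\begin{proof}
Let $\vp$ be bounded and translation invariant, and put
\[
\bar\vp(\om)=\limsup_{T\to\infty}\frac1T\int_0^T\Ev_\om\vp(\om(t))\di t.
\]
Apply the ergodic theorem to the process seen from the tracer. It shows that $\bar\vp$ is an invariant function of that process, and that $\bar\vp(\om)$ and $\bar\vp(\om+e_0)$ have the same $\pi$-means as $\vp(\om)$ and $\vp(\om+e_0)$, respectively. For a rational interval $I$, the set $B=\{\bar\vp\in I\}$ is translation invariant. If $\pi(B)>0$, Proposition \ref{pr:ins} applies to $\pi(\cdot\mid B)$. So $\bar\vp(\om+e_0)=\bar\vp(\om)$ a.s., and $\vp(\om+e_0)$ has the same mean as $\vp(\om)$.

Thus $\om$ and $\om+e_0$, each seen from its own $\lfloor M\rfloor$, have the same law. Hence there is a stationary Markov chain $(\om^k)_{k\in\Zb}$ with marginal $\pi$ in which $\om^{k+1}$ is a translate of $\om^k+e_0$. Undoing the translations gives $\ze^k$ and $X_k$ with $X_0=0$, $\tau_{X_k}\ze^k=\om^k$ and $\ze^{k+1}=\ze^k+e_{X_k}$.

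By \eqref{eq:M}, the points $M_k=M(\ze^k)$ have stationary increments in $(0,C_0]$. We apply Palm inversion: bias the law by $M_1-M_0$, choose $U$ uniformly in $[M_0,M_1)$, and move the origin to $\lfloor U\rfloor$. The result is translation invariant and has Palm law $\pi$. The mean number of $X_k$ per site is $\iota=1/\Ev(M_1-M_0)<\infty$, so the limits $\eta,\xi$ are finite.

Let $\ze$ be the last rung with $M<0$. Then $\Ev(\xi_x-\ze_x)\le\iota\,\pi(M\ge-x-C_0)$, which tends to $0$ as $x\to-\infty$. Since $\ze$ satisfies (S2) and $\xi$ is translation invariant, $\xi$ has law $\mu^{\te_-}$. Similarly $\eta$ has law $\mu^{\te_+}$.
\end{proof}

\subsection{Necessity of the Oleinik condition}

Let $\pi$ be a stationary shock measure, realized as the Palm law of a ladder. Let $u=u(\te)\in(u_+,u_-)$, and run a process $\sigma$ from an independent sample of $\mu^\te$. The quantity
\[
g(t)=\min_x\bigl(h_x(t)-h_x^\sigma(t)\bigr)
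\]
is finite and non-decreasing. Taking $x=Q(t)$, Proposition \ref{pr:speed} and Lemma \ref{lm:lln} give $g(t)/t\le\bar J(u)-J(u)+o(1)$ in probability.

Seen from $Q(t)$, the first wall has law $\pi$, and $\sigma(t)$ has a density bounded in $L^2(\mu^\te)$, by (L2) and (L3). So there is $n$, independent of $t$, such that with probability at least $3/4$ all minimizing columns satisfy $|x-Q(t)|<n$. Apply Lemma \ref{lm:sort} around $Q(t)$, with $\ve=1/4$. If $S$ also occurs, then $h-h^\sigma$ keeps its values at the two end columns, stays above $g(t)$ outside them, and becomes monotone between them. So $g(t+\kappa)\ge g(t)+1$ with probability at least $c/2$, for every $t$.

Among the first $l$ intervals of length $\kappa$, at least $cl/4$ therefore see an increase, with probability at least $c/4$. Hence $\bar J(u)-J(u)\ge c/(4\kappa)>0$, which is \eqref{eq:ol}.

\subsection{Uniqueness and convergence}

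Let $\pi,\pi'$ be stationary shock measures with the same parameters. Take independent ladders $(\ze^k)$ and $(\ze'^j)$ with these Palm laws, and run them with common clocks. Let $\hat\Pv_t$ be the Palm measure of the first ladder at time $t$, and write $\ze=\ze^0$.

By Lemma \ref{lm:coal} and (L2), $(\eta,\xi)=(\eta',\xi')$ on any fixed window with probability tending to $1$ as $t\to\infty$. When they agree at the origin, index the second ladder so that $X_0'=0$ and $\ze'^0_0=\ze_0$. So indexed, its law is within $o(1)$ of its own Palm measure in total variation. It therefore suffices to show that, on any fixed window, $\ze=\ze'^0$ with probability tending to $1$ along some sequence $t\to\infty$.

For a large integer $R$ put
\[
w(x)=(1+|x|/R)^{-2},\qquad d_j=\sum_xw(x)\,|\ze_x-\ze_x'^j|\quad(j\in\Zb\cup\{\pm\infty\}).
\]
Let $j^*$ be a minimizer, and $d=d_{j^*}$. By (L2) all moments of $\sup_jd_j/R$ are bounded.

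\emph{Step 1: the best rung is near.} We claim that
\begin{equation}
\begin{gathered}
\lim_{R\to\infty}\limsup_{t\to\infty}\hat\Ev_td/R=0,\\
\lim_{l_0\to\infty}\limsup_{R\to\infty}\limsup_{t\to\infty}\hat\Pv_t(|j^*|>l_0)=0.
\end{gathered}\label{eq:near}
\end{equation}
Let $C_1=C_0+2$ and $\ve>0$. If $l_0$ is large, then for every $R$ and all large $t$, with probability close to $1$,
\begin{equation}
\sum_{|x|\le C_1l}|\ze_x-\ze_x'^0|\le\ve l\quad\text{and}\quad\#\{|j|\le l:\ |X_j'|>C_1l\}\le\ve l\label{eq:sparse}
\end{equation}
hold for all $l\in[l_0,R^2]$. For the first bound, use $|\ze-\ze'^0|\le(\xi-\ze)+(\xi-\ze'^0)$ on the left, and the analogous bound with $\eta$ on the right. The laws of large numbers for these configurations are uniform in $t$, by stationarity and (L2). For the second bound let $\Delta_j=|X_j'-M(\ze'^j)|$. By \eqref{eq:M},
\begin{equation}
|X_j'|\le\Delta_j+C_0|j|+\Delta_0.\label{eq:X}
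\end{equation}
Under the Palm measure of the second ladder, $(\Delta_j)$ is stationary with a marginal independent of $t$. Apply the maximal ergodic theorem to $\one_{\{\Delta_j>l_0\}}$.

The first bound in \eqref{eq:sparse} shows that $d_0/R\to0$ in probability, which gives the first half of \eqref{eq:near}. Next let $l_0\le l\le R$, and pass from rung $0$ to rung $\pm l$. By \eqref{eq:sparse}, at most $2\ve l$ of these steps lie outside $[-C_1l,C_1l]$ or cancel a discrepancy. Each of those lowers the distance by at most $1$, and each other step raises it by at least $(1+C_1)^{-2}$. So $d_{\pm l}>d_0$ if $\ve$ is small. For $|j|>R$ the triangle inequality gives $d_j\ge(1-\ve)(1+C_1)^{-2}R-d_0$, which exceeds $d_0$ with high probability. This proves \eqref{eq:near}.

\emph{Step 2: $\ze$ is locally a rung of the second ladder.} Let $A_n$ be the event that $\ze$ agrees on $[-n,n]$ with none of the $\ze'^j$. Given $\ve>0$, by \eqref{eq:near} and \eqref{eq:X} there is an arbitrarily large $n$ with the following property. For large $R$ and then large $t$, with probability at least $1-\ve$, the index $j^*$ is finite and $X'_{j^*-1},X'_{j^*}\in[-n,n]$.

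Suppose this happens together with $A_n$, say $\ze_x>\ze_x'^{j^*}$ for some $|x|\le n$. By minimality, passing to $j^\circ=j^*+1$ creates a discrepancy of the opposite sign at $X'_{j^*}$. If instead $\ze_x<\ze_x'^{j^*}$, take $j^\circ=j^*-1$. In both cases $\ze-\ze'^{j^\circ}$ has both signs in $[-n,n]$, and $d_{j^\circ}\le d+1$. Off this event put $j^\circ=j^*$. By Lemma \ref{lm:sort}, the pair $(\ze,\ze'^{j^\circ})$ has an annihilation in $[-n,n]$ during $[t,t+\kappa]$ with probability at least $c(\hat\Pv_t(A_n)-2\ve)$. Here $c,\kappa$ do not depend on $R$ or $t$. For large $R$ the annihilation removes weight at least $3/2$.

We now bound the other changes of $d_j$ for $j\in\{j^*,j^\circ\}$, first keeping the origin fixed. A move of a discrepancy across column $x$ changes $d_j$ by at most $Cw(x)/R$. It requires a discrepancy at $x$ or $x+1$, and its rate has bounded moments. So these moves raise the mean of $d_j$ by at most a constant. By the Cauchy--Schwarz inequality they then contribute at most $C((1+\hat\Ev_td)/R)^{1/2}$ in mean. Finally we move the origin to the new position $q$ of the tracer. This multiplies $d_j$ by at most $1+3q^2/R$. Since $q$ and $d_j/R$ have bounded moments, the mean cost obeys the same bound. Taking the better of the two rungs at time $t+\kappa$, (L3) gives
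\[
\hat\Ev_{t+\kappa}d\le\hat\Ev_td-\frac c2\bigl(\hat\Pv_t(A_n)-2\ve\bigr)+C\Bigl(\frac{1+\hat\Ev_td}R\Bigr)^{1/2}.
\]
Iterate, use $d\ge0$, and let $R\to\infty$. By \eqref{eq:near} we get $\liminf_t\hat\Pv_t(A_n)\le2\ve$. As $A_n$ increases with $n$, it follows that $\liminf_t\hat\Pv_t(A_n)=0$ for every $n$.

\emph{Step 3: the rung is $\ze'^0$.} By (L1), the corresponding event for $\ze^1=\ze+e_0$, in the window around $X_1$, has the same probability. The position $X_1$ is tight, by \eqref{eq:X} for the first ladder. So for each $n$, with probability tending to $1$ along some sequence $t\to\infty$, there are $j,j'$ with $\ze=\ze'^j$ and $\ze+e_0=\ze'^{j'}$ on $[-n,n]$. The values at the origin force $j\le0<j'$. So $\ze\le\ze'^0\le\ze+e_0$ on this window, and $\ze_0'^0=\ze_0$ gives $\ze'^0=\ze$ there. Hence $\pi=\pi'$, which proves (i).

By Section \ref{sc:ex} and uniqueness, $\bar\pi_T\to\pi$ whenever \eqref{eq:ol} holds. If $\alpha\le C\hat\nu$, every limit point of the averages of $\alpha_t$ is at most $C\pi$, so it is a shock measure. It is stationary by the argument of Section \ref{sc:ex}, and therefore equals $\pi$. Any $\alpha\ll\nu$ is a limit of such laws in total variation. This proves (iii) and completes the proof of Theorem \ref{tm:main}.\qed

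\end{document}
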